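\documentclass[reqno]{amsart}
\usepackage{amssymb,enumitem,hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{Q}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\MLR}{\mathsf{MLR}^{\mu}}
\newcommand{\SR}{\mathsf{SR}^{\mu}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ran}{ran}

\begin{document}

\title[Randomness and the Quantum Shannon-McMillan-Breiman Theorem]
{Algorithmic Randomness, Quantum Conditional Information, and the Shannon-McMillan-Breiman Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By the Shannon-McMillan-Breiman Theorem, the information per symbol in the output of an ergodic source tends almost surely to the entropy rate. For ergodic quantum sources, convergence in probability has been known since 2004, and Nies and Tomamichel conjectured that there is convergence at each individual state which is quantum Martin-L\"of random relative to the source. We settle this problem for all computable ergodic sources. In every random state the information per site concentrates at the entropy rate, and its mean converges under a boundedness hypothesis which is needed already for classical sources. Schnorr randomness suffices when the entropy rate is computable. With no computability assumptions, the same proof shows that the information per site converges almost uniformly, which is the non-commutative form of almost sure convergence. The method comes from the effective L\'evy theorems of Huttegger, Walsh, and Zaffora Blando, in which maximal functions of approximation errors are assembled into a test.
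\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Information theory began with Shannon's observation that the long messages of a source are, with few exceptions, about equally probable on an exponential scale. McMillan extended this to all ergodic sources. Breiman then turned it into a statement about single infinite messages: if $\nu$ is an ergodic measure on sequences over a finite alphabet, with entropy rate $h$, then for $\nu$-a.s.\ many $x$ one has\footnote{\cite{Breiman}.}
\begin{equation}\label{eqn:smb}
-\tfrac{1}{n}\log \nu[x_1\cdots x_n]\rightarrow h .
\end{equation}
Algorithmic randomness says which messages are covered. For computable $\nu$, work of Hochman and of Hoyrup shows that (\ref{eqn:smb}) holds at every Martin-L\"of random sequence.\footnote{\cite{Hochman}, \cite{Hoyrup}.}

A quantum source assigns a density matrix $D_n$ to its first $n$ sites, and the left side of (\ref{eqn:smb}) becomes the observable $-\frac1n\log D_n$. Bjelakovi\'c, Kr\"uger, Siegmund-Schultze, and Szko\l a proved the analogue of McMillan's theorem: for an ergodic source, this observable tends to the entropy rate in probability.\footnote{\cite{BKSS}.} Breiman's step is harder even to formulate. The observables for different $n$ need not commute, and so there is no space of trajectories on which all of them are defined.

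Nies and Scholz supplied a replacement for the typical trajectory by extending Martin-L\"of randomness to states of an infinite chain of qubits. This led to the conjecture, due to Nies in work with Tomamichel, that if the source is computable and ergodic and $\rho$ is random relative to it, then\footnote{\cite{Blog}. For the randomness notion, and for discussion of the problem, see \cite{NiesScholz}.}
\begin{equation}\label{eqn:conj}
-\tfrac1n \Tr(\rho_{[1,n]}\log D_n)\rightarrow h .
\end{equation}
Here $\rho_{[1,n]}$ is the density matrix of $\rho$ on the first $n$ sites. Nies and Stephan found that, even for classical sources, (\ref{eqn:conj}) requires a hypothesis such as a uniform bound on the observables $-\frac1n\log D_n$, since otherwise rare and very large values can spoil the mean.\footnote{\cite{NiesStephan}. See Example~\ref{ex:unbounded}.} We prove (\ref{eqn:conj}) under this hypothesis. We deduce it from a concentration statement which holds for every computable ergodic source.

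\subsection{Quantum sources and algorithmic randomness}

Fix $d\geq 2$. Let $\A_n$ be the $n$-fold tensor power of the algebra of complex $d\times d$ matrices, embedded in $\A_{n+1}$ by $a\mapsto a\otimes 1$. The elements of $\bigcup_n\A_n$ are called \emph{local}, and $\A$ is the norm completion of this union. A \emph{state} is a positive linear functional $\varphi$ on $\A$ with $\varphi(1)=1$. Its density matrix on a finite interval $I$ of sites is written $\varphi_I$. The tracial state $\tau$ has $\tau_{[1,n]}=d^{-n}\cdot 1$. For functionals, $\varphi\leq\psi$ means that $\psi-\varphi$ is positive on all of $\A$. We identify scalars with multiples of the identity, we write $1_J(a)$ for the spectral projection of a self-adjoint $a$ associated to $J\subseteq\mathbb{R}$, and logarithms are natural.

The \emph{shift} is $\theta(a)=1\otimes a$, and its averages are $\sigma_n=\frac1n\sum_{i<n}\theta^i$. A state $\mu$ is \emph{ergodic} if it is an extreme point of the set of states with $\mu\circ\theta=\mu$. For shift-invariant $\mu$, this is equivalent to:\footnote{Shift-invariant states extend uniquely to the two-sided chain, where this is the usual characterisation of ergodicity for asymptotically abelian systems. See \cite[\S4.3]{BR}.}
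\begin{equation}\label{eqn:ergodic}
\lim_L \mu\big((\sigma_L k-\mu(k))^2\big)=0 \quad\text{for all self-adjoint local } k .
\end{equation}
Throughout, $\mu$ is an ergodic state and $D_n=\mu_{[1,n]}$.

\begin{defn}\label{defn:core} (Core notions).\footnote{The Martin-L\"of tests are those of \cite{NiesScholz}, \cite{Blog}, and the Schnorr tests are those of \cite{Bhojraj}, \cite{BhojrajThesis}. It is customary to require that $p_n$ be in $\A_n$ in item (3). One can always arrange this by starting with $0$ and repeating terms.}
\begin{enumerate}[leftmargin=*]
\item The state $\mu$ is \emph{computable} if the entries of $D_n$ are uniformly computable complex numbers.
\item A \emph{special projection} is a local projection whose entries are algebraic numbers.
\item A \emph{quantum c.e.\ open} is a computable sequence $G=(p_n)$ of special projections with $p_n\leq p_{n+1}$. For a state $\varphi$, put $\varphi(G)=\sup_n\varphi(p_n)$.
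\item A \emph{Martin-L\"of test} is a uniformly computable sequence $G^r$ of quantum c.e.\ opens with $\mu(G^r)\leq 2^{-r}$. A state $\rho$ is \emph{Martin-L\"of random relative to $\mu$}, or is in $\MLR$, if $\inf_r\rho(G^r)=0$ for each such test.
\item A \emph{Schnorr test} is a computable sequence $P_j$ of special projections such that $\sum_j\mu(P_j)$ is a computable real. A state $\rho$ is \emph{Schnorr random relative to $\mu$}, or is in $\SR$, if $\rho(P_j)\rightarrow 0$ for each such test.
\end{enumerate}
\end{defn}

A random state need not be shift-invariant or computable, and it may be singular with respect to $\mu$ (cf.\ Example~\ref{ex:classical}).

\subsection{Classical and quantum conditional information}

\begin{defn}\label{defn:info} (Information operators).
Let $H_n$ be $-\log D_n$ on the support of $D_n$ and $0$ on its kernel, and let $H_0=0$. The \emph{conditional information} of the first site given the next $m$ sites is
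\[
K_m=H_{m+1}-\theta(H_m).
\]
Put $h_m=\mu(K_m)$. The \emph{entropy rate} is $h=\lim_m h_m$. For $\alpha>0$, the \emph{typical projection} is
\[
\Pi_n^{\alpha}=1_{[e^{-n(h+\alpha)},\,e^{-n(h-\alpha)}]}(D_n).
\]
\end{defn}

By strong subadditivity (cf.\ \S\ref{sec:entropy}), the sequence $h_m$ is non-increasing. Since $\mu(H_n)=\sum_{m<n}h_m$, one has $h=\lim_n\mu(H_n)/n$ and $0\leq h\leq h_m\leq\log d$.

For a classical source, $K_m$ is the function $-\log\nu(x_1\mid x_2\cdots x_{m+1})$, and L\'evy's Upward Theorem shows that it converges almost surely. Breiman's proof combines this with a maximal inequality and with the identity $H_n=\sum_{i<n}\theta^i(K_{n-1-i})$. For a quantum source the identity survives. But in general there are no $\mu$-preserving conditional expectations onto the local algebras, and so no martingale stands behind the $K_m$. We replace L\'evy's Theorem by an operator inequality which controls $K_m-K_l$ in terms of the number $h_m-h_l$ (Proposition~\ref{prop:increment}).

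\subsection{Statement of main results}

We begin with the solution to the conjecture.

\begin{thm}\label{thm:ml} (Effective Quantum Shannon-McMillan-Breiman Theorem for Martin-L\"of Randomness).
Suppose that $\mu$ is a computable ergodic state and $\rho$ is in $\MLR$.
\begin{enumerate}[leftmargin=*]
\item For all $\alpha>0$, one has $\rho(\Pi_n^{\alpha})\rightarrow 1$.
\item If $\sup_n\|H_n\|/n<\infty$, then $\rho(|H_n/n-h|)\rightarrow 0$, and (\ref{eqn:conj}) holds.
\end{enumerate}
\end{thm}

The entropy rate is not assumed to be computable here. When it is, less randomness is needed.

\begin{thm}\label{thm:sr} (Effective Quantum Shannon-McMillan-Breiman Theorem for Schnorr Randomness).
Suppose that $\mu$ is a computable ergodic state and $h$ is computable. Then both conclusions of Theorem~\ref{thm:ml} hold for all $\rho$ in $\SR$.
\end{thm}

The next theorem does not mention computability. Let $(\pi,\Omega)$ be the GNS representation of $\mu$ and its cyclic vector, and extend $\mu$ to the von Neumann algebra $\pi(\A)''$ by $\mu(a)=\langle\Omega,a\Omega\rangle$.

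\begin{thm}\label{thm:au} (Almost Uniform Quantum Shannon-McMillan-Breiman Theorem).
Suppose that $\mu$ is any ergodic state. For every $\eta>0$ there is a projection $e$ in $\pi(\A)''$ with $\mu(1-e)\leq\eta$ and
\[
\lim_n\big\|\big(\tfrac1n\pi(H_n)-h\big)e\big\|=0 .
\]
\end{thm}

In a commutative algebra, this mode of convergence is equivalent to almost sure convergence, by Egoroff's Theorem. All three theorems follow from one estimate. It covers the atypical projections for a whole block of lengths by a single projection, whose size is governed by the drop in conditional entropy around the block.

\begin{thm}\label{thm:rates} (Rates on Blocks).
Suppose that $\mu$ is any ergodic state and $\alpha,\delta>0$. There are a rational $C>0$, integers $n_0<n_1<\cdots$, and local projections $P_j$ such that for all $j\geq 0$:
\begin{enumerate}[leftmargin=*]
\item $\mu(P_j)\leq C\cdot(h_{n_j}-h_{n_{j+3}})+2^{-j}$.
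\item $1-\Pi_n^{\alpha}\leq 4\delta+2P_j$ whenever $n_{j+1}\leq n\leq n_{j+2}$.
\end{enumerate}
If $\mu$ is computable, then the sequence $n_j$ can be taken to be computable.
\end{thm}

The bounds in (1) telescope. Hence they are summable, however slowly $h_m$ tends to $h$.

Our proof uses the linear order of the sites, and we leave open the following:

\begin{Q}
Do Theorems~\ref{thm:ml} and~\ref{thm:au} hold along cubes for ergodic states on lattices of higher dimension?
\end{Q}

\subsection{Relation to previous work}

The plan of the proof is taken from Huttegger, Walsh, and Zaffora Blando. To prove L\'evy's Upward Theorem at random points, they split a random variable into an approximant, for which convergence is evident, and an error. They bound all conditional expectations of the error by its maximal function, and they assemble these maximal functions into an integral test.\footnote{\cite{HWZB}, especially \S6 and \S10.} This plan suits the quantum setting, because positive operators can be added, whereas the join of two projections of small probability can have probability one. We change it in two ways. Operators have no pointwise supremum, and so we obtain a dominating operator by duality. Also, the distances $h_m-h$ to the limit need not be summable along any computable sequence of which we know, and so our errors are increments over finite blocks.

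Two kinds of special case of Theorem~\ref{thm:ml} were known. Nies and Stephan treated the case where both $\mu$ and $\rho$ are classical, under the boundedness hypothesis, building on the results of Hochman and Hoyrup.\footnote{\cite{NiesStephan}.} For non-classical $\rho$, the result was known for i.i.d.\ sources, where Bhojraj proved it for Schnorr random states.\footnote{\cite{Blog}, \cite{BhojrajThesis}.} In both cases the $D_n$ commute with one another. Bhojraj also showed that Martin-L\"of random states relative to $\tau$ pass all Solovay tests.\footnote{\cite{Bhojraj}.} That argument counts dimensions, and Proposition~\ref{prop:solovay} gives a different one for the other ergodic sources.

As for Theorem~\ref{thm:au}, convergence in probability is the theorem of Bjelakovi\'c et al., who built on work of Hiai and Petz and who also treated lattices of higher dimension. They further proved a version of Breiman's theorem in terms of chained typical subspaces.\footnote{\cite{BKSS}, \cite{HiaiPetz}, \cite{Chained}.} Those subspaces are constructed for the purpose and need not be spectral subspaces of $D_n$. We know of no earlier proof that $H_n/n$ itself converges almost uniformly for all ergodic states. Our argument does not assume these results.

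Two further ingredients are borrowed. Lemma~\ref{lem:maximal} and its variational proof are a form of the non-commutative maximal ergodic lemma, which goes back to Lance and Yeadon.\footnote{\cite{Lance}, \cite{Yeadon}. See \cite{Jajte} for the version for states, due to Goldstein.} And comparing $H_n$ with a short-memory and a long-memory approximation is the sandwich method of Algoet and Cover.\footnote{\cite{AlgoetCover}.} The main new steps are Propositions~\ref{prop:increment}, \ref{prop:telescope}, and~\ref{prop:solovay}.

\subsection{Outline of paper}

In \S\ref{sec:entropy} we collect the entropy inequalities that we need. In \S\ref{sec:maximal} we prove two lemmas which stand in for the maximal function, and in \S\ref{sec:abstract} we combine them into an abstract covering result. In \S\ref{sec:info} we study the operators $K_m$. Theorems~\ref{thm:au}-\ref{thm:rates} are proved in \S\ref{sec:proof1}. In \S\ref{sec:tests} we convert summable sequences of projections into Martin-L\"of tests, and Theorems~\ref{thm:ml}-\ref{thm:sr} are proved in \S\ref{sec:proof2}. Appendix~\ref{sec:examples} contains two examples.

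\section{Entropy of dominated states}\label{sec:entropy}

Suppose that $\varphi$ is a state with $\varphi\leq c\mu$ for some real $c$. Then the support of $\varphi_I$ is contained in that of $\mu_I$, and we put
\[
S_\varphi I=-\Tr(\varphi_I\log\varphi_I),\qquad
R_\varphi I=\Tr\big(\varphi_I(\log\varphi_I-\log\mu_I)\big).
\]
Both are $0$ for empty $I$. We use two published facts.\footnote{\cite{LiebRuskai}, \cite{OhyaPetz}. The upper bound in (E2) follows from the operator monotonicity of the logarithm.}
\begin{enumerate}[leftmargin=*,label=(E\arabic*)]
\item (Strong subadditivity). $S_\varphi[i,j]-S_\varphi[i+1,j]$ is non-increasing in $j\geq i$.
\item (Monotonicity of relative entropy). If $I\subseteq J$, then $0\leq R_\varphi I\leq R_\varphi J\leq\log c$.
\end{enumerate}
Since $\mu$ is shift-invariant, the definitions give, for $i\geq 1$ and $l\geq 0$:
\begin{equation}\label{eqn:split}
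\varphi(\theta^{i-1}K_l)=\big(S_\varphi[i,i+l]-S_\varphi[i+1,i+l]\big)+\big(R_\varphi[i,i+l]-R_\varphi[i+1,i+l]\big).
\end{equation}
We also need the following bound, in which the inverse is taken on the support:
\begin{equation}\label{eqn:chi}
R_\varphi I\leq\Tr(\varphi_I\mu_I^{-1}\varphi_I)-1 .
\end{equation}
To see it, let $a_i$ and $b_j$ be the non-zero eigenvalues of $\varphi_I$ and $\mu_I$, with orthonormal eigenvectors $u_i$ and $v_j$. Then $R_\varphi I=\sum_{i,j}|\langle u_i,v_j\rangle|^2a_i\log(a_i/b_j)$, and one applies $\log x\leq x-1$.

The next lemma passes from entropy to spectral concentration. Ranks are computed in $\A_n$.

\begin{lem}\label{lem:concentration} (Concentration).
Let $\epsilon,\alpha>0$. Suppose that $\varphi\leq e^{\epsilon n}\mu$ is a state and $E$ is a projection in $\A_n$ such that
\[
\rank E\leq e^{n(h+\epsilon)},\qquad \varphi(1-E)\leq 2\epsilon,\qquad S_\varphi[1,n]\geq n(h-5\epsilon).
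\]
Then
\[
\varphi(1-\Pi_n^\alpha)\leq \sqrt{2\epsilon}+\frac{(6+2\log d)\epsilon}{\alpha}+e^{-n(\alpha-2\epsilon)/2}+\frac{\log 6}{n\alpha}.
\]
\end{lem}

\begin{proof}
Write $1-\Pi_n^\alpha=Q+Q'$, where $Q$ and $Q'$ are the spectral projections of $D_n$ for the eigenvalues below $e^{-n(h+\alpha)}$ and above $e^{-n(h-\alpha)}$ respectively.

One has $\mu(QEQ)=\Tr(QD_nQE)\leq e^{-n(h+\alpha)}\rank E$, and so $\varphi(QEQ)\leq e^{-n(\alpha-2\epsilon)}$. By Cauchy-Schwarz,
\begin{align*}
\varphi(Q)&\leq|\varphi(EQ)|+|\varphi((1-E)Q)|\\
&\leq\varphi(QEQ)^{1/2}+\varphi(1-E)^{1/2}\leq e^{-n(\alpha-2\epsilon)/2}+\sqrt{2\epsilon}.
\end{align*}

Now let $q=\varphi(Q')$, and note that $\rank Q'\leq e^{n(h-\alpha)}$. Let $F$ be the projection onto $\ran E+\ran Q'$. Then $\rank F\leq 2e^{n(h+\epsilon)}$ and $\varphi(1-F)\leq 2\epsilon$. Let $p$ range over the non-zero projections among $Q'$, $F-Q'$, $1-F$. The matrix $\sum_p p/(3\rank p)$ has trace at most one, and so the relative entropy of $\varphi_{[1,n]}$ with respect to it is non-negative. This says that $S_\varphi[1,n]\leq\log 3+\sum_p\varphi(p)\log\rank p$. Hence
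\[
n(h-5\epsilon)\leq\log 6+qn(h-\alpha)+(1-q)n(h+\epsilon)+2\epsilon n\log d .
\]
It follows that $q\alpha\leq(6+2\log d)\epsilon+(\log 6)/n$.
\end{proof}

\section{Two lemmas on the maximal function: Duality and the ergodic inequality}\label{sec:maximal}

For functions, the integral of $\max(0,x_1,\ldots,x_k)$ can be computed either by minimising over majorants or by maximising over partitions of the measure. These two quantities still agree for operators.

\begin{lem}\label{lem:duality} (Duality).
Let $z$ be a positive functional on $\A$, and let $x_1,\ldots,x_k$ in $\A$ be self-adjoint. Suppose that $\sum_n y_n(x_n)\leq v$ for all positive functionals $y_1,\ldots,y_k$ with $\sum_n y_n\leq z$. Then for each $v'>v$ there is a local $a\geq 0$ with $z(a)<v'$ and $a\geq x_n$ for all $n$.
\end{lem}

\begin{proof}
On the real vector space of tuples $u=(u_0,\ldots,u_k)$ of self-adjoint elements of $\A$, define
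\[
p(u)=\inf\{z(a): a\in\A,\ a\geq u_n\text{ for all } 0\leq n\leq k\}.
\]
This is finite and sublinear. By Hahn-Banach, there is a linear functional $u\mapsto\sum_{n=0}^k y_n(u_n)$ which is bounded above by $p$ and which agrees with $p$ at $(0,x_1,\ldots,x_k)$.

If all $u_n\leq 0$, then $p(u)\leq 0$. Hence each $y_n$ is positive. By evaluating at $\pm(a,\ldots,a)$, we get $\sum_{n=0}^k y_n=z$. Thus $p(0,x_1,\ldots,x_k)=\sum_{n\geq 1}y_n(x_n)\leq v$. This gives a suitable $a$ in $\A$. To make it local, approximate it in norm by a self-adjoint local element and add a small positive scalar.
\end{proof}

In the next lemma, $z$ plays the part of the measure restricted to the set where the maximal function is small.

\begin{lem}\label{lem:maximal} (Maximal ergodic inequality).
Let $b\geq 0$ be in $\A$, and let $\epsilon>0$ and $M\geq 1$. There is a positive functional $z\leq\mu$ such that $(\mu-z)(1)\leq\mu(b)/\epsilon$, and such that
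\[
y(\sigma_n b)\leq\epsilon\cdot y(1)\quad\text{whenever } 0\leq y\leq z\text{ and }1\leq n\leq M .
\]
\end{lem}

\begin{proof}
The tuples $(y_1,\ldots,y_M)$ of positive functionals with $\sum_n y_n\leq\mu$ form a weak$^*$ compact set. Choose one which maximises
\[
F(y_1,\ldots,y_M)=\sum_{n=1}^M\sum_{i<n}y_n\big(\theta^i(b-\epsilon)\big),
\]
and put $z=\mu-\sum_n y_n$. If $0\leq y\leq z$, then we may add $y$ to $y_n$, and this changes $F$ by $n\cdot y(\sigma_n b-\epsilon)$. By maximality, $y(\sigma_n b)\leq\epsilon\cdot y(1)$.

Since $\mu\circ\theta=\mu$, the tuple $(y_2\circ\theta,\ldots,y_M\circ\theta,0)$ is also admissible. Hence
\[
0\leq F(y_1,\ldots,y_M)-F(y_2\circ\theta,\ldots,y_M\circ\theta,0)=\sum_n y_n(b-\epsilon).
\]
Thus $\epsilon\cdot(\mu-z)(1)\leq\sum_n y_n(b)\leq\mu(b)$.
\end{proof}

\section{An abstract version of the block estimate}\label{sec:abstract}

The following reduces a simultaneous bound on many non-commuting operators to a statement about one state and one length at a time.

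\begin{prop}\label{prop:abstract}
Let $\epsilon,\delta>0$ and $1\leq N\leq M$. Let $b\geq 0$ and $0\leq X_n\leq 1$ be in $\A$, for $N\leq n\leq M$. Suppose that for each such $n$ and each state $\varphi$,
\begin{equation}\label{eqn:hyp}
\varphi\leq e^{\epsilon n}\mu\ \text{ and }\ \varphi(\sigma_n b)\leq\epsilon\quad\text{imply}\quad\varphi(X_n)\leq\delta .
\end{equation}
Then there is a local projection $P$ such that $X_n\leq 4\delta+2P$ for all $N\leq n\leq M$, and
\[
\mu(P)\leq\frac{\mu(b)}{\epsilon}+\frac1\delta\sum_{n\geq N}e^{-\epsilon n}.
\]
\end{prop}

\begin{proof}
Take $z$ from Lemma~\ref{lem:maximal}. We claim that $y(X_n-\delta)\leq e^{-\epsilon n}$ whenever $0\leq y\leq z$ and $N\leq n\leq M$. If $y(1)\leq e^{-\epsilon n}$, this holds because $X_n\leq 1$. Otherwise, (\ref{eqn:hyp}) applies to $\varphi=y/y(1)$, and gives $y(X_n-\delta)\leq 0$.

By Lemma~\ref{lem:duality}, there is a local $a\geq 0$ with $X_n\leq\delta+a$ for $N\leq n\leq M$ and with $z(a)<\sum_{n\geq N}e^{-\epsilon n}$. Let $P=1_{(\delta,\infty)}(a)$. Then
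\[
\mu(P)\leq(\mu-z)(1)+z(P)\leq\mu(b)/\epsilon+z(a)/\delta .
\]
Finally, $(2P-1)X_n(2P-1)\geq 0$ rearranges to the first inequality in
\[
X_n\leq 2PX_nP+2(1-P)X_n(1-P)\leq 2P+2(1-P)(\delta+a)(1-P)\leq 2P+4\delta .\qedhere
\]
\end{proof}

\section{Fundamental properties of conditional information}\label{sec:info}

Our long-memory approximation is the average
\[
\overline{K}_M=\frac1M\sum_{l=M}^{2M-1}K_l .
\]
The first proposition says that, if further evidence lowers the conditional entropy only slightly, then it is unlikely to lower the conditional information by much.

\begin{prop}\label{prop:increment} (Increments).
Let $1\leq m\leq M$ and $0<\epsilon\leq 1$ and $\eta>0$. There is a local $b\geq 0$ such that
\[
K_m-\overline{K}_M\leq\epsilon+b\qquad\text{and}\qquad\mu(b)\leq\frac{2}{\epsilon}(h_m-h_{2M})+\eta .
\]
\end{prop}

\begin{proof}
By Lemma~\ref{lem:duality} and averaging over $l$, it suffices to show, for $l\geq m$ and $0\leq y\leq\mu$, that
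\begin{equation}\label{eqn:increment}
y(K_m-K_l-\epsilon)\leq\tfrac{2}{\epsilon}(h_m-h_l).
\end{equation}
Let $p=y(1)$ and $\varphi=\mu+\epsilon(p\mu-y)$. This is a state, and $\varphi\leq 2\mu$. Let $I=[1,l+1]$. By (\ref{eqn:split}) and (E2), then (E1), and then (\ref{eqn:split}) and (E2) again,
\begin{align*}
\varphi(K_m)&\geq S_\varphi[1,m+1]-S_\varphi[2,m+1]\\
&\geq S_\varphi[1,l+1]-S_\varphi[2,l+1]\ \geq\ \varphi(K_l)-R_\varphi I .
\end{align*}
Let $y_I$ be the density of $y$ on $I$. From $0\leq y_I\leq\mu_I$ we get $y_I^{1/2}\mu_I^{-1}y_I^{1/2}\leq 1$, and so $\Tr(y_I\mu_I^{-1}y_I)\leq p$. Since $p\mu_I-y_I$ has trace zero, (\ref{eqn:chi}) gives
\[
R_\varphi I\leq\epsilon^2\Tr\big((p\mu_I-y_I)\mu_I^{-1}(p\mu_I-y_I)\big)=\epsilon^2\big(\Tr(y_I\mu_I^{-1}y_I)-p^2\big)\leq\epsilon^2p .
\]
Therefore
\[
-\epsilon^2p\leq\varphi(K_m-K_l)=(1+\epsilon p)(h_m-h_l)-\epsilon\cdot y(K_m-K_l).
\]
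Since $1+\epsilon p\leq 2$, this yields (\ref{eqn:increment}).
\end{proof}

The second proposition shows that ergodic averages of $\overline{K}_M$ bound the entropy from below. The average over $l$ is what makes the error terms telescope.

\begin{prop}\label{prop:telescope} (Telescoping).
If $\varphi\leq c\mu$ is a state and $1\leq n\leq M$, then
\[
n\cdot\varphi(\sigma_n\overline{K}_M)\leq S_\varphi[1,n]+2\log c .
\]
\end{prop}

\begin{proof}
The left side is obtained by summing (\ref{eqn:split}) over $1\leq i\leq n$ and averaging over $M\leq l<2M$. Since $i+l\geq n$, by (E1) the entropy terms in (\ref{eqn:split}) contribute at most $S_\varphi[i,n]-S_\varphi[i+1,n]$. These bounds sum to $S_\varphi[1,n]$.

Write the relative entropy terms as
\[
\big(R_\varphi[i,i+l]-R_\varphi[i+1,i+l+1]\big)+\big(R_\varphi[i+1,i+l+1]-R_\varphi[i+1,i+l]\big).
\]
For fixed $l$, the first bracket telescopes in $i$, and by (E2) its sum is at most $\log c$. For fixed $i$, the second bracket telescopes in $l$, and its average is at most $(\log c)/M$. The total is at most $\log c+(n/M)\log c\leq 2\log c$.
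\end{proof}

The remaining two propositions concern short memory. Each involves the averages of a fixed local operator, and so follows from (\ref{eqn:ergodic}). We use the elementary bound
\begin{equation}\label{eqn:double}
\|\sigma_nk-\sigma_n\sigma_Lk\|\leq 2L\|k\|/n .
\end{equation}

\begin{prop}\label{prop:short}
Fix a rational $\epsilon>0$. For each $m\geq 1$ and rational $\eta>0$, there are $N$ and a local $b\geq 0$ with $\mu(b)\leq\eta$ such that
\[
\sigma_nK_m\geq h-\epsilon-\sigma_nb\quad\text{for all } n\geq N .
\]
If $\mu$ is computable, then $N$ can be computed from $m,\eta$.
\end{prop}

\begin{proof}
Since $H_j$ need not be uniformly computable when $D_j$ has a kernel, we first smooth it. For rational $\gamma>0$, let $H_j'=-\log(D_j+\gamma)$, and put
\[
k=H'_{m+1}-\theta(H'_m),\qquad b'=|H_{m+1}-H'_{m+1}|+\theta(|H_m-H'_m|).
\]
Then $-b'\leq K_m-k\leq b'$. Since $\lambda\log(1+\gamma/\lambda)\leq\gamma$ for $\lambda>0$, one has $\mu(b')\leq 2\gamma d^{m+1}$. Choose $\gamma$ so that this bound is at most $\min(\epsilon,\eta)/2$. Then $\mu(k)\geq h_m-\epsilon/2\geq h-\epsilon/2$.

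By (\ref{eqn:ergodic}), choose $L$ such that $w=\sigma_Lk-\mu(k)$ has $\mu(w^2)<\eta^2/4$. Let $b=b'+|w|$, so that $\mu(b)\leq\eta$. Choose $N>4L\|k\|/\epsilon$. For $n\geq N$, (\ref{eqn:double}) gives
\[
\sigma_nK_m\geq\sigma_nk-\sigma_nb'\geq\mu(k)+\sigma_nw-\epsilon/2-\sigma_nb'\geq h-\epsilon-\sigma_nb .
\]
If $\mu$ is computable, then $k$ is a uniformly computable matrix, and $L$ and $N$ can be found by search.
\end{proof}

\begin{prop}\label{prop:typical}
Fix a rational $\epsilon>0$. There are projections $E_n$ in $\A_n$ with the following property. For each rational $\eta>0$, there are $N$ and a local $b\geq 0$ with $\mu(b)\leq\eta$ such that
\[
\rank E_n\leq e^{n(h+\epsilon)}\quad\text{and}\quad 1-E_n\leq\epsilon+\sigma_nb\qquad\text{for all } n\geq N .
\]
If $\mu$ is computable, then $N$ can be taken to be a computable function of $\eta$.
\end{prop}

\begin{proof}
Fix $\ell$ with $\mu(H_\ell)/\ell<h+\epsilon/3$. Fix a self-adjoint $k$ in $\A_\ell$, with entries in $\mathbb{Q}[i]$, such that $\Tr e^{-\ell k}<1$ and $\mu(k)<h+\epsilon/3$. To obtain one, take $-\ell^{-1}\log((1-\gamma)D_\ell+\gamma d^{-\ell})+\gamma$ for small $\gamma>0$, and perturb it slightly.

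For $n\geq 2\ell$, let $W_n=\sum_{i=0}^{n-\ell}\theta^ik$, which is in $\A_n$. It is the average, over the residues $r$ modulo $\ell$, of the operators $\sum_{i\equiv r}\theta^i(\ell k)$, where again $0\leq i\leq n-\ell$. In each of these sums, the terms act on disjoint blocks of sites, and fewer than $2\ell$ of the $n$ sites are left uncovered. Since $x\mapsto\Tr e^{x}$ is convex on self-adjoint matrices, $\Tr e^{-W_n}\leq d^{2\ell}$. Hence the projection
\[
E_n=1_{(-\infty,\,h+2\epsilon/3]}(W_n/n)
\]
has rank at most $d^{2\ell}e^{n(h+2\epsilon/3)}$. This is at most $e^{n(h+\epsilon)}$ once $n\geq 6\ell(\log d)/\epsilon$. For $n<2\ell$, put $E_n=0$.

Given $\eta$, use (\ref{eqn:ergodic}) to choose $L$ such that, with $w=\sigma_Lk-\mu(k)$, the operator $b=18\epsilon^{-2}w^2$ has $\mu(b)<\eta$. By (\ref{eqn:double}), the operator $W_n/n-\mu(k)$ is within $(\ell+2L)\|k\|/n$ of $\sigma_nw$ in norm. Also $(\sigma_nw)^2\leq\sigma_n(w^2)$, because the difference is the average of the operators $(\theta^iw-\sigma_nw)^2$. Using $(x+x')^2\leq 2x^2+2x'^2$ for self-adjoint $x,x'$, we get
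\[
1-E_n\leq\frac{9}{\epsilon^{2}}\big(W_n/n-\mu(k)\big)^2\leq\sigma_nb+\frac{18(\ell+2L)^2\|k\|^2}{\epsilon^2n^2}.
\]
The last term is at most $\epsilon$ for all large $n$. Since $\ell,k$ do not depend on $\eta$, for computable $\mu$ we can find $L$ and $N$ by search.
\end{proof}

\section{Proof of Theorems~\ref{thm:au}-\ref{thm:rates}}\label{sec:proof1}

We start with Theorem~\ref{thm:rates}.

\begin{proof}
Fix a rational $0<\epsilon\leq\min(1,\alpha/4)$ and an integer $N_*$ such that
\[
\sqrt{2\epsilon}+\frac{(6+2\log d)\epsilon}{\alpha}\leq\frac\delta2,\qquad e^{-N_*\alpha/4}+\frac{\log 6}{N_*\alpha}\leq\frac\delta2 .
\]
Let $m\geq 1$ and a rational $\eta>0$ be given. Let $b_1$ and $b_2$ be the operators from Propositions~\ref{prop:short} and~\ref{prop:typical}. Choose $N=N(m,\eta)\geq\max(N_*,2m)$ which is large enough for both propositions, and which satisfies $\sum_{n\geq N}e^{-\epsilon n}<\eta$. If $\mu$ is computable, this can be done computably in $m,\eta$.

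Now let $M\geq N$. Let $b_3$ be the operator from Proposition~\ref{prop:increment}, and put $b=b_1+b_2+b_3$. We check (\ref{eqn:hyp}) for $X_n=1-\Pi_n^\alpha$. Suppose that $N\leq n\leq M$, and that $\varphi\leq e^{\epsilon n}\mu$ is a state with $\varphi(\sigma_nb)\leq\epsilon$. By Proposition~\ref{prop:typical}, we have $\varphi(1-E_n)\leq 2\epsilon$. By Propositions~\ref{prop:telescope}, \ref{prop:increment}, and~\ref{prop:short}, in this order,
\begin{align*}
\tfrac1nS_\varphi[1,n]&\geq\varphi(\sigma_n\overline{K}_M)-2\epsilon\\
&\geq\varphi(\sigma_nK_m)-\varphi(\sigma_nb_3)-3\epsilon\\
&\geq h-\varphi(\sigma_n(b_1+b_3))-4\epsilon\ \geq\ h-5\epsilon .
\end{align*}
Then Lemma~\ref{lem:concentration} gives $\varphi(X_n)\leq\delta$, as required.

Fix an integer $c\geq 3/\epsilon+1/\delta$. By Proposition~\ref{prop:abstract}, there is a local projection $P$ with $1-\Pi_n^\alpha\leq 4\delta+2P$ for $N\leq n\leq M$, and with
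\[
\mu(P)\leq 2\epsilon^{-2}(h_m-h_{2M})+c\eta .
\]
Let $C=2\epsilon^{-2}$ and $n_0=1$ and $n_{j+1}=N(n_j,2^{-j}/c)$. Let $P_j$ be the projection obtained for $m=n_j$ and $\eta=2^{-j}/c$ and $M=n_{j+2}$. Since $2M\leq n_{j+3}$, we have $h_{2M}\geq h_{n_{j+3}}$, and we are done.
\end{proof}

For later use, note that for each $J\geq 0$,
\begin{equation}\label{eqn:tail}
\sum_{j\geq J}(h_{n_j}-h_{n_{j+3}})\leq 3(h_{n_J}-h).
\end{equation}

Next we deduce Theorem~\ref{thm:au}. We suppress $\pi$ from the notation.

\begin{proof}
For each $i\geq 1$, let $P_{i,j}$ be the projections from Theorem~\ref{thm:rates} for $\alpha=\delta=1/i$. By (\ref{eqn:tail}), after discarding finitely many $j$ for each $i$, we may assume that $\sum_{i,j}\mu(P_{i,j})<\infty$.

Let $B=1+\log d$ and $Z_n=(H_n/n)^2\cdot 1_{(B,\infty)}(H_n/n)$. The function $\lambda\log^2\lambda$ is increasing on $(0,e^{-2}]$. So for $n\geq 2$ one has $\mu(Z_n)\leq d^ne^{-nB}B^2=B^2e^{-n}$. Further, by the functional calculus of $D_n$,
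\begin{equation}\label{eqn:square}
(H_n/n-h)^2\leq i^{-2}+B^2(1-\Pi_n^{1/i})+Z_n .
\end{equation}

List the $P_{i,j}$ and the $Z_n$ in one sequence $a_k$. Since $\sum_k\mu(a_k)<\infty$, there are positive reals $w_k\rightarrow\infty$ with $\sum_kw_k\mu(a_k)\leq\eta/2$. Let $T_n=\sum_{k\leq n}w_ka_k$. The operators $(1+T_n)^{-1}$ decrease strongly to some $t$ in $\pi(\A)''$. As $1-(1+T_n)^{-1}\leq T_n$, we have $\mu(1-t)\leq\eta/2$.

Let $e=1_{[1/2,1]}(t)$. Then $\mu(1-e)\leq 2\mu(1-t)\leq\eta$. From $e\leq 2(1+T_n)^{-1}$ we get $\|(1+T_n)^{1/2}e\|^2\leq 2$ for all $n$. Hence $\|ea_ke\|\leq 2/w_k\rightarrow 0$. By (\ref{eqn:square}) and Theorem~\ref{thm:rates}(2),
\[
\limsup_n\|(H_n/n-h)e\|^2\leq i^{-2}+4B^2/i .
\]
This holds for every $i$, and so the limit is zero.
\end{proof}

\section{From summable projections to Martin-L\"of tests}\label{sec:tests}

If $\sum_j\mu(P_j)<\infty$, then $\sum_jP_j$ is the analogue of an integral test. Classically its level sets form a Martin-L\"of test. Here that step fails, since the spectral projections of an increasing sequence of operators need not increase. We use graphs of operators instead. An ergodic state other than $\tau$ is nearly supported on a subspace of small relative dimension, and the complement of this subspace has room for the graphs.

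\begin{prop}\label{prop:solovay}
Suppose that $\mu\neq\tau$ is a computable ergodic state and $\rho$ is in $\MLR$. If $P_j$ is a computable sequence of special projections with $\sum_j\mu(P_j)<\infty$, then $\rho(P_j)\rightarrow 0$.
\end{prop}

\begin{proof}
All the matrices that we construct have algebraic entries. For such matrices, one can compute exactly inverses, positive square roots, spectral projections, and orthonormal bases of ranges.

\emph{Step 1: Thin projections.} Fix a self-adjoint local $k$ with entries in $\mathbb{Q}[i]$, and a rational $t$, with $\tau(k)<t<\mu(k)$. Both $\mu$ and $\tau$ satisfy (\ref{eqn:ergodic}). So by Chebyshev's inequality, as $L\rightarrow\infty$ the value of $1_{(t,\infty)}(\sigma_Lk)$ tends to $1$ under $\mu$ and to $0$ under $\tau$. By searching and shifting, we obtain a computable sequence $f_1,f_2,\ldots$ of special projections, acting on pairwise disjoint intervals of sites, with $\mu(1-f_i)\leq 2^{-i}$ and $\tau(f_i)\leq 1/4$. These commute. For $r\geq 1$ and $n\geq 0$, let $e^r_n=f_rf_{r+1}\cdots f_{r+n}$. Then
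\[
\mu(1-e^r_n)\leq 2^{1-r},\qquad\tau(e^r_n)\leq 4^{-n-1}.
\]
After a shift of the index $r$, the sequences $(1-e^r_n)_n$ form a Martin-L\"of test. Since $\sup_n\rho(1-e^r_n)$ is non-increasing in $r$, it tends to $0$. In particular,
\begin{equation}\label{eqn:thin}
\rho(1-f_r)\rightarrow 0 .
\end{equation}

\emph{Step 2: Graphs.} Fix a positive integer $B\geq\sum_j\mu(P_j)$. The following construction is uniform in $r$, and we drop the superscript $r$. Put
\[
T_n=\frac{1}{2^rB}\sum_{j<n}P_j,\qquad c_n=1-(1+T_n)^{-1}.
\]
Then $0=c_0\leq c_1\leq\cdots\leq 1$ and $\mu(c_n)\leq\mu(T_n)\leq 2^{-r}$.

Let $u_0=1-e_0$. For $n\geq 1$, we recursively choose a local $v_n$ such that
\[
v_n^*v_n=e_n(c_n-c_{n-1})e_n
\]
and such that the range projection $g_n$ of $v_n$ is below $u_{n-1}$. We then put $u_n=u_{n-1}-g_n$. To see that this is possible, note that $\tau(g_i)\leq\tau(e_i)$ for $i<n$, so that $\tau(u_{n-1})\geq 3/4-\sum_{i\geq 1}4^{-i-1}>\tau(e_n)$. Hence, in a matrix algebra containing all the operators involved, there is a partial isometry which takes the range of $e_n(c_n-c_{n-1})e_n$ isometrically into $\ran u_{n-1}$. Compose it with the square root of this operator.

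Let $V_n=v_1+\cdots+v_n$. The projections $e_0,g_1,\ldots,g_n,u_n$ are pairwise orthogonal, and the $e_n$ decrease. Thus
\begin{equation}\label{eqn:graph}
\|V_n\xi\|=\|c_n^{1/2}\xi\|\quad\text{for all }\xi\text{ in }\ran e_n .
\end{equation}
Let $q_n$ be the special projection onto
\begin{equation}\label{eqn:range}
\{\xi+V_n\xi+\zeta:\ \xi\in\ran e_n,\ \zeta\in\ran u_n\}.
\end{equation}
Since $e_{n+1}\leq e_n$ and $g_{n+1}+u_{n+1}=u_n$, we have $q_{n+1}\leq q_n$. So $G^r=(1-q_n)_n$ is a quantum c.e.\ open. Every unital representation of a matrix algebra is a multiple of the standard one. Hence (\ref{eqn:graph}), and the description (\ref{eqn:range}) of $\ran q_n$, remain valid in the GNS representation of any state.

\emph{Step 3: These form a test.} Let $\Omega$ be the GNS vector of $\mu$. The vector $e_n\Omega+V_ne_n\Omega$ is in $\ran q_n$. By (\ref{eqn:graph}) and $c_n\leq 1$,
\begin{align*}
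\|(1-q_n)\Omega\|&\leq\|(1-e_n)\Omega\|+\|c_n^{1/2}e_n\Omega\|\\
&\leq 2\|(1-e_n)\Omega\|+\|c_n^{1/2}\Omega\|\leq 4\cdot 2^{-r/2}.
\end{align*}
Thus $\mu(G^r)\leq 2^{4-r}$. Every sufficiently late tail of the sequence $G^r$ is then a Martin-L\"of test, and so $\liminf_r\rho(G^r)=0$.

\emph{Step 4: What the test shows.} Let $\Psi$ be the GNS vector of $\rho$, and let $\epsilon>0$. By Step 3 and (\ref{eqn:thin}), fix $r$ such that $\|(1-e_0)\Psi\|\leq\epsilon$ and $\|(1-q_n)\Psi\|\leq\epsilon$ for all $n$. Write $q_n\Psi=\xi+V_n\xi+\zeta$ as in (\ref{eqn:range}). The three terms are orthogonal, and $\xi=e_0q_n\Psi$. Hence
\[
\|\Psi-\xi\|\leq 2\epsilon,\qquad\|V_n\xi\|\leq\|(1-e_0)q_n\Psi\|\leq 2\epsilon .
\]
By (\ref{eqn:graph}), it follows that $\|c_n^{1/2}\Psi\|\leq 4\epsilon$ for all $n$.

Let $\Psi_n=(1+T_n)^{-1}\Psi$. Then $\|\Psi-\Psi_n\|=\|c_n\Psi\|\leq 4\epsilon$. Since $T_n(1+T_n)^{-2}\leq 1$, we also have $\sum_{j<n}\|P_j\Psi_n\|^2\leq 2^rB$. Let $\Psi_\infty$ be the weak limit of a subsequence of the $\Psi_n$. By weak lower semi-continuity of the norm, $\|\Psi-\Psi_\infty\|\leq 4\epsilon$ and $\sum_j\|P_j\Psi_\infty\|^2\leq 2^rB$. Hence $P_j\Psi_\infty\rightarrow 0$, and so $\limsup_j\rho(P_j)\leq 16\epsilon^2$. As $\epsilon$ was arbitrary, we are done.
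\end{proof}

\section{Proof of Theorems~\ref{thm:ml}-\ref{thm:sr}}\label{sec:proof2}

We prove the two theorems together.

\begin{proof}
If $\mu=\tau$, then $H_n/n=\log d=h$ and there is nothing to prove. So assume that $\mu\neq\tau$.

For (1), fix rationals $\alpha,\delta>0$, and take $C$ and the computable sequence $n_j$ from Theorem~\ref{thm:rates}. Fix a continuous piecewise linear $f:\mathbb{R}\rightarrow[0,1]$, with rational vertices, which is $0$ on $[e^{-h-\alpha},e^{-h+\alpha}]$ and $1$ outside $[e^{-h-2\alpha},e^{-h+2\alpha}]$. This involves only finitely much information about $h$. The matrices $X_n=f(D_n^{1/n})$ are uniformly computable, and
\[
1-\Pi_n^{2\alpha}\leq X_n\leq 1-\Pi_n^{\alpha}.
\]
The reals $h_m$ are uniformly computable as well, since $-\lambda\log\lambda$ is a computable function on $[0,1]$.

For each $j$, search for a special projection $P_j$ such that
\begin{itemize}[leftmargin=*]
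\item $\mu(P_j)<C\cdot(h_{n_j}-h_{n_{j+3}})+2^{1-j}$, and
\item the largest eigenvalue of $X_n-2P_j$ is less than $5\delta$, for all $n_{j+1}\leq n\leq n_{j+2}$.
\end{itemize}
These conditions are c.e., and they are open in the norm. By Theorem~\ref{thm:rates}, some local projection satisfies them. The special projections are dense among the projections of each $\A_k$, as one sees by approximating a basis of the range by vectors with entries in $\mathbb{Q}[i]$. So the search halts.

By (\ref{eqn:tail}), for all $J$ we have
\[
\sum_{j\geq J}\mu(P_j)\leq 3C(h_{n_J}-h)+2^{2-J}.
\]
If $\rho$ is in $\MLR$, then $\rho(P_j)\rightarrow 0$ by Proposition~\ref{prop:solovay}. If $h$ is computable, then the displayed bound is computable in $J$ and tends to $0$. In that case the $P_j$ form a Schnorr test, and $\rho(P_j)\rightarrow 0$ for all $\rho$ in $\SR$. In either case, $\limsup_n\rho(1-\Pi_n^{2\alpha})\leq 5\delta$. Since $\alpha,\delta$ were arbitrary, (1) follows.

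For (2), let $B=h+\sup_n\|H_n\|/n$. Then $|H_n/n-h|\leq\alpha+B(1-\Pi_n^\alpha)$ for each $\alpha>0$. So (1) gives $\rho(|H_n/n-h|)\rightarrow 0$.

To obtain (\ref{eqn:conj}), it remains to see that $\rho$ vanishes on the kernel projection $p$ of each $D_n$, so that $-\Tr(\rho_{[1,n]}\log D_n)=\rho(H_n)$. For fixed $n$, one has $p=g(D_n)$ for some piecewise linear $g$ with rational vertices, and so $p$ is a computable matrix. Hence there is a computable sequence of special projections $p_j$ with $\|p_j-p\|<2^{-j}$. Then $\mu(p_j)\leq 2^{-j}$, so that the $p_j$ form a Schnorr test. As before, $\rho(p)=\lim_j\rho(p_j)=0$.
\end{proof}

\section{Conclusion}

Theorems~\ref{thm:ml}-\ref{thm:au} give two individual forms of the quantum Shannon-McMillan Theorem: convergence at each algorithmically random state, and almost uniform convergence. In Breiman's proof, L\'evy's Upward Theorem guarantees that the conditional information settles down as evidence accumulates. What the present proof needs in its place is that the conditional entropy can drop by at most $\log d$ in total. Strong subadditivity turns each drop into an operator bound, and the maximal inequality turns the sum of these bounds into a test. So the effective tests of Nies and Scholz pick out states on which the entropy rate of the source can be read off, even though the source has no trajectories.

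\appendix

\section{Examples from classical sources}\label{sec:examples}

\begin{ex}\label{ex:classical} (Random sequences).
A sequence $x$ in $\{0,\ldots,d-1\}^{\mathbb{N}}$ defines a state $\delta_x$, which sends $a$ in $\A_n$ to its diagonal entry at $x_1\cdots x_n$. A computable ergodic measure $\nu$ defines a computable state $\mu=\int\delta_x\,d\nu(x)$. Since $\delta_x$ is multiplicative on operators which act on disjoint sets of sites, (\ref{eqn:ergodic}) follows from the mean ergodic theorem for $\nu$. So $\mu$ is ergodic.

If $G^r$ is a Martin-L\"of test, then $x\mapsto\sum_r\delta_x(G^r)$ is lower semi-computable and $\nu$-integrable. Hence $\delta_x$ is in $\MLR$ whenever $x$ is Martin-L\"of random relative to $\nu$. The value $\delta_x(\Pi_n^\alpha)$ is $1$ if $-\frac1n\log\nu[x_1\cdots x_n]$ is within $\alpha$ of $h$, and is $0$ otherwise. Thus Theorem~\ref{thm:ml}(1) contains the effective form of (\ref{eqn:smb}), with no boundedness hypothesis.
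\end{ex}

\begin{ex}\label{ex:unbounded} (The need for boundedness).\footnote{The observation, and the use of a renewal process, are from \cite{NiesStephan}.}
Let $\nu$ be the stationary binary renewal process in which the distance between consecutive $1$'s equals $k\geq 1$ with probability proportional to $e^{-k^4}$. It is computable and ergodic. Further, $\nu[0^n]>0$ for all $n$, and $\nu[0^n]\leq e^{-n^4}$ for large $n$. Let $\mu$ and $\mu^{(n)}$ be the states defined by $\nu$ and by $\nu(\cdot\mid[0^n])$, and let $\rho=c\sum_{n\geq 1}n^{-2}\mu^{(n)}$, where $c$ is the normalising constant.

Each partial sum is dominated by a multiple of $\mu$, and the partial sums converge to $\rho$ in norm. So $\rho$ is in $\MLR$. But $\rho(H_n)\geq cn^{-2}n^4$ for large $n$, and so $\rho(H_n)/n\rightarrow\infty$. Hence the hypothesis in Theorem~\ref{thm:ml}(2) cannot simply be omitted.
\end{ex}

\end{document}
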